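\documentclass[10pt]{article}
\usepackage[a4paper,margin=.9in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\Z}{\mathbb Z}
\newcommand{\step}[1]{\smallskip\noindent\emph{#1}}

\title{Proper edge-weightings of bipartite multigraphs over abelian groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $a,b$ be elements of an abelian group. An $\{a,b\}$-edge-weighting of a graph is proper if the sums of incident weights distinguish adjacent vertices. For distinct real weights with $ab(a+b)\ne0$, Madarasi and Szeidemann proved that odd multi-cacti are the only connected bipartite multigraphs with no such weighting. We prove this characterization in every abelian group, provided that $a$, $b$ and $a+b$ are non-zero and the order of $b-a$ is either infinite or even and at least four. These conditions are necessary whenever $b-a$ does not have odd order. In particular, a bipartite multigraph with a proper $\{1,2\}$-edge-weighting has one that remains proper modulo~$4$. The proof is self-contained and constructive.
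\end{abstract}

\section{Introduction}

Let $a,b$ be distinct elements of an abelian group $\Gamma$. A map $\omega\colon E(G)\to\{a,b\}$ gives each vertex $v$ of a graph $G$ the sum
\[
s(v)=\sum_{e\ni v}\omega(e)\in\Gamma .
\]
It is a \emph{proper $\{a,b\}$-edge-weighting} if $s(u)\ne s(v)$ for every edge $uv$.

Karo\'nski, \L uczak and Thomason~\cite{KLT} introduced proper weightings together with the 1-2-3 Conjecture, now a theorem of Keusch~\cite{Keusch}. With only the integer weights $1$ and $2$, existence is NP-complete to decide~\cite{DW}. For connected bipartite graphs, however, Thomassen, Wu and Zhang~\cite{TWZ} determined the obstructions, which they called odd multi-cacti. The same family was found by Lyngsie~\cite{Lyngsie} for bridgeless bipartite graphs and the weights $0,1$, and by Bensmail, Mc~Inerney and Lyngsie~\cite{BML} for $2$-connected bipartite graphs and two consecutive odd weights. Madarasi and Szeidemann~\cite{MS} recently obtained it for all connected bipartite multigraphs and all distinct real weights with $ab(a+b)\ne0$. Their theorem is the closest predecessor of ours.

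Group-valued weights have been part of the subject from the start. If $\Gamma$ has odd order, every $|\Gamma|$-colorable simple graph without isolated edges has a proper weighting by elements of $\Gamma$~\cite{KLT}. Anholcer and Cichacz~\cite{AC} studied arbitrary finite abelian groups. These results allow every group element as a weight. For the two weights $1,2$ and odd $k\ge3$, Thomassen, Wu and Zhang~\cite{TWZ} obtained properness modulo $k$ in non-bipartite $k$-colorable graphs that are $(6k-7)$-edge-connected. The bipartite characterizations in~\cite{TWZ,MS} need no such connectivity, but their proofs compare sums by size and so do not apply modulo an integer.

\subsection{Notation and terminology}

Graphs are finite and loopless, and may have parallel edges. The elements $a,b$ are the \emph{weights}. We put $\delta=b-a$, and for a weight $x$ we write $\bar x$ for the other weight. A \emph{$k$-sum} is a sum of $k$ weights, and its \emph{count} is the number $j$ of summands equal to $b$. Its value is $ka+j\delta$. The counts $0$ and $k$ are \emph{extreme}.

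Odd multi-cacti are built from a single green edge by two operations. One adds an edge parallel to a green edge. The other joins the ends of a green edge by a new path of length $4k+1$, $k\ge1$, whose edges are alternately red and green, starting with red. This is the family of~\cite{TWZ,MS}, including its two-vertex members.

\subsection{Our results}

\begin{theorem}\label{thm:main}
Let $a,b$ be elements of an abelian group such that $a$, $b$ and $a+b$ are non-zero, and the order of $b-a$ is either infinite or even and at least four. A connected bipartite multigraph has a proper $\{a,b\}$-edge-weighting if and only if it is not an odd multi-cactus.
\end{theorem}

For $\Gamma=\mathbb R$ this is the two-weight characterization of~\cite{MS}. For $\Gamma=\Z_M$ it strengthens the conclusion for integer weights: adjacent sums can be made incongruent modulo $M$ whenever $M$ divides none of $a,b,a+b$ and $M/\gcd(M,b-a)$ is even and at least four. For the classical weights this reads as follows.

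\begin{corollary}\label{cor:mod}
Let $M\ge4$ be even. Every connected bipartite multigraph other than an odd multi-cactus has a $\{1,2\}$-edge-weighting in which adjacent sums differ modulo $M$.
\end{corollary}

The next statement shows that the hypotheses of Theorem~\ref{thm:main} are exact whenever $b-a$ does not have odd order. It also shows that $4$ is the least possible modulus in Corollary~\ref{cor:mod}.

\begin{proposition}\label{prop:sharp}
Suppose that one of $a$, $b$, $a+b$, $2(b-a)$ is zero, or that $b-a$ has order three and $a$ has finite order. Then some connected bipartite simple graph other than an odd multi-cactus has no proper $\{a,b\}$-edge-weighting.
\end{proposition}

Thus we determine all pairs for which the characterization holds in any abelian group without non-zero elements of odd order. For example, for products of non-zero real weights it holds exactly when $1\notin\{a,b,ab\}$ and $a\ne\pm b$. We do not settle the other pairs for which $b-a$ has odd order, and we do not describe the additional obstructions for the pairs in Proposition~\ref{prop:sharp}.

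As in~\cite{LYZ,TWZ,MS}, parity separates the ends of all edges away from a selected vertex. In~\cite{MS}, the sum at that vertex is then made a local extremum. We replace this step. After compressing the cactus-like parts of the graph, we choose a maximal connected set that does not dominate it; a related extremal choice appears in~\cite{MS}. The remaining vertices span a complete bipartite graph, on which a counting lemma lets us avoid all conflicts. No ordering of the weights, block decomposition or degree-constrained spanning tree is needed.

Section~\ref{sec:prelim} proves the counting lemma, and Section~\ref{sec:cacti} describes the compression. Section~\ref{sec:local} treats the local configurations. Section~\ref{sec:proof} completes the proofs and discusses the algorithm.

\section{Preliminaries}\label{sec:prelim}

\subsection{Elementary observations}

Except in Section~\ref{sec:sharp}, the weights satisfy the hypotheses of Theorem~\ref{thm:main}. Thus $2\delta\ne0$, and $j\delta\ne0$ for every odd $j$. It follows that
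\begin{equation}\label{eq:basic}
a+b\notin\{a,b\},\qquad \{a,b\}\ne\{2a+b,a+2b\},\qquad 2x\ne\bar x\ \text{ for some weight }x .
\end{equation}
Indeed, failure of the second statement gives $a+b=0$ or $2a=2b=0$, and failure of the third gives $3\delta=0$. Moreover,
\begin{equation}\label{eq:nonzero}
\text{for every $k\ge1$, there is a non-zero $k$-sum whose count has any prescribed parity.}
\end{equation}
To see this, note that if only one count has that parity, the sum is $a$, $b$ or $a+b$. Otherwise two of the sums differ by $2\delta$.

The hypothesis on the order of $\delta$ allows us to define, coset by coset, a map $\pi\colon\Gamma\to\Z_2$ with $\pi(y+\delta)=\pi(y)+1$ for all $y$ and $\pi(a+b)=1$. We call $y\in\Gamma$ \emph{odd} if $\pi(y)=1$ and \emph{even} otherwise. In particular, $2a$ and $2b$ are even.

\subsection{A counting lemma}

\begin{lemma}\label{lem:star}
Let $h\ge2$, let $k_1,\dots,k_h$ be positive integers, and let $p\in\Gamma$. For each $i$, let $F_i\subseteq\Gamma$. Suppose that either $|F_i|\le1$, or $k_i=1$ and $F_i=\{p+a,p+b\}$; in the latter case call $i$ \emph{special}. Then there are $k_i$-sums $y_i$ with
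\[
\sum_{l\ne i}y_l\notin F_i\qquad\text{for every }i,
\]
unless all $k_i$ equal $1$, some index is special, and one of the following holds:
\begin{enumerate}[label=(\roman*),nosep]
\item $h=2$ and $p=0$;
\item $h=3$ and $p\in\{a,b\}$;
\item $h=4$, $p=a+b$, and at least two indices are special.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose first that all $k_i$ equal $1$ and there is no solution. Say that $i$ \emph{forbids} an integer $r$ if $(h-1)a+r\delta\in F_i$, and let $N(r)$ be the number of indices forbidding $r$. No index forbids two integers at distance two. A non-special index forbids at most one of any four consecutive integers.

If exactly $j$ of the $y_i$ are to equal $b$, then the indices forbidding $j$ must take $b$, those forbidding $j-1$ must take $a$, and there is no other restriction. Call $j$ \emph{dead} if some index forbids both $j-1$ and $j$. That index is special and $(h-1)a+j\delta=p+b$, so dead integers are at least four apart. Call a non-dead $j$ \emph{low} if $N(j)>j$, and \emph{high} if $N(j-1)>h-j$. Every integer, including those outside $[0,h]$, is dead, low or high. Since $N(j-1)+N(j+1)\le h$, the successor of a high integer is not low. Let $z+1$ be the least high integer.

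Suppose that $z$ is not dead. Then it is low, and
\[
N(z)\ge\max\{z+1,h-z\},\qquad N(z-1)+N(z)+N(z+1)\le h .
\]
The integer $z-1$ is low or dead, $z+2$ is high or dead, and they are not both dead. If $z-1$ is low, the inequalities give $N(z+1)=0$, so $z+2$ is high. If $z+2$ is high, they give $N(z-1)=0$, so $z-1$ is low. Hence both hold. Then $z\le N(z-1)=0$ and $h-z-1\le N(z+1)=0$, contrary to $h\ge2$.

Thus $z$ is dead. Now $z-2,z-1$ are low and $z+1,z+2$ are high, that is,
\begin{equation}\label{eq:N}
N(z-2)\ge z-1,\quad N(z-1)\ge z,\quad N(z)\ge h-z,\quad N(z+1)\ge h-z-1 .
\end{equation}
Of the integers $z-2,\dots,z+1$, a special index forbids just the middle two, and any other index at most one. Adding the first two inequalities, and then the last two, gives $|2z-h|\le1$. Adding the outer two to either middle one gives $z\le2$ and $h-z\le2$. Adding all four shows that at least $h-2$ indices are special. Since $p=(h-2)a+(z-1)\delta$, one of (i)--(iii) holds.

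Now let some $k_i$ exceed $1$. Fix all but one summand of each $y_i$, and let $f$ be the total of the fixed summands. This gives an instance of the previous kind, with $p-f$ in place of $p$. We can choose $f$ so that the instance is not exceptional, unless $h=3$, only one summand is fixed, $p-a=b$ and $p-b=a$. Suppose in that case that neither choice has a solution. For $f=a$ we have $z=2$, so by~\eqref{eq:N} a non-special index forbids $0$. For $f=b$, this index forbids $0$ or $-1$, and hence neither $1$ nor $2$. But now $z=1$, and~\eqref{eq:N} says that every index forbids $1$ or $2$, a contradiction.
\end{proof}

\section{Odd multi-cacti}\label{sec:cacti}

\subsection{Links}

We define links recursively. A \emph{link} between $u$ and $v$ is a path $u\,p_1q_1\cdots p_kq_k\,v$ with $k\ge0$, together with any number of further straight links between $p_i$ and $q_i$ for each $i$. All further links have new edges and new inner vertices. The link is \emph{straight} if $k$ is even and \emph{crossed} if $k$ is odd. It is \emph{bare} if it is just the path. Thus an edge is a bare straight link.

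By the construction in the introduction, an odd multi-cactus is precisely a graph consisting of two vertices joined by internally disjoint straight links, at least one of which is an edge. The next two lemmas adapt the obstruction and path-extension arguments of~\cite{TWZ,MS}.

\begin{lemma}\label{lem:obstruction}
If a straight link is properly weighted and its inner vertices meet no other edges, then its two end edges have equal weights. Consequently, no odd multi-cactus has a proper weighting.
\end{lemma}

\begin{proof}
By induction, the links between $p_i$ and $q_i$ contribute equally to $s(p_i)$ and $s(q_i)$. Hence the weights of $up_1,q_1p_2,\dots,q_kv$ alternate, which proves the first assertion. In an odd multi-cactus, the two adjacent vertices joined by the links would therefore have equal sums.
\end{proof}

Give the end edges of a link equal weights if it is straight, and different weights if it is crossed. Let $r_u,r_v$ be the sums of the other edges at its ends. We call the link \emph{blocked} if it is
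\begin{itemize}[nosep]
\item an edge, with $r_u=r_v$;
\item a longer bare straight link, with $r_u=r_v\in\{a,b\}$; or
\item a bare crossed link, with $\{r_u,r_v\}=\{a,b\}$.
\end{itemize}

\begin{lemma}\label{lem:extend}
If a link is not blocked, its remaining edges can be weighted so that all its edges are proper.
\end{lemma}

\begin{proof}
We use induction, the case of an edge being immediate. Alternate the weights on $up_1,q_1p_2,\dots,q_kv$. Give each link between $p_i$ and $q_i$, including the path edge, equal end weights, and let $g_i$ be their total at $p_i$. Then $s(p_i)-s(q_i)=\pm\delta$, so none of these links is blocked. It remains to make consecutive terms of $r_u,g_1,\dots,g_k,r_v$ distinct. Each $g_i$ has at least two possible values. If the link is not bare, some $g_i$ has three, and we choose greedily from both ends towards it. If the link is bare and $r_u$ or $r_v$ is not a weight, we choose greedily towards that end. Otherwise the terms must alternate between $a$ and $b$, which is possible exactly when the link is not blocked.
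\end{proof}

A blocked straight link has $s(u)=s(v)$. For a blocked crossed link with weight $x$ at $u$,
\begin{equation}\label{eq:crossed}
\text{either }\ s(u)=s(v)=a+b,\qquad\text{or }\ r_u=x,\ r_v=\bar x,\ s(u)=2x,\ s(v)=2\bar x .
\end{equation}
Thus a blocked link always has $\pi(s(u))=\pi(s(v))$, and it has $s(u)=s(v)$ if $s(u)$ is odd.

\subsection{Skeletons}

Let $G$ be connected and bipartite. A \emph{skeleton} of $G$ is a multigraph $T$ from which $G$ arises by replacing the edges by links with new inner vertices. We refer to the edges of $T$ as links. The graph $T$ is connected and bipartite, and $G$ is a skeleton of itself. The links between two adjacent vertices form a \emph{bundle}. A bundle is \emph{mixed} if it has both straight and crossed links. It is \emph{plain} if all its links are straight and one is an edge. Every other bundle is \emph{long}; its links are all of one type, and none is an edge.

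Suppose that the bundle $pq$ is plain or is a single bare link, and that each of $p,q$ has exactly one other link. These two links and the bundle together form one link, whose ends are distinct by bipartiteness. This gives a smaller skeleton. We call $T$ \emph{reduced} if it has no such bundle.

A \emph{weighting of $T$} assigns end weights to its links as above. It is \emph{good} if no link is blocked. By Lemma~\ref{lem:extend}, a good weighting yields a proper weighting of $G$. To \emph{switch} a link is to change the weights at both ends. Fix a proper coloring $\chi\colon V(T)\to\Z_2$, and call $\pi(s(v))+\chi(v)$ the \emph{phase} of $v$. A link whose ends have the same phase is not blocked, and switching a link changes exactly the phases of its ends. The following is the usual parity argument; compare~\cite{LYZ,TWZ,MS}.

\begin{lemma}\label{lem:complete}
Let $T[U]$ be connected and $\theta\in\Z_2$. If an even number of vertices of $U$ have phase different from $\theta$, then switching links inside $U$ can give all of $U$ phase $\theta$.
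\end{lemma}

\begin{proof}
Pair these vertices, and switch along a path in $T[U]$ for each pair.
\end{proof}

Suppose that both weights occur at $u$ on a mixed bundle $uv$. Then some straight link and some crossed link of the bundle have different weights at $u$. Switching both is an \emph{exchange at $u$}. It preserves $s(u)$ and all phases, and changes $s(v)$ by $\pm2\delta$. Hence, for such a bundle,
\begin{equation}\label{eq:exchange}
\text{if $s(u)$ is odd, then no link of the bundle is blocked, after an exchange at $u$ if necessary.}
\end{equation}

\begin{lemma}\label{lem:pendant}
Suppose that all links at $w$ lie in one bundle $B=wv$, and let $\rho$ be the sum of the other links at $v$.
\begin{enumerate}[label=(\roman*),nosep]
\item If $B$ is plain, or long with two links, then a link of $B$ can be blocked only if $\rho=0$.
\item Otherwise $B$ has a weighting in which, for every $\rho$, no link is blocked, after an exchange at $w$ if necessary.
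\end{enumerate}
\end{lemma}

\begin{proof}
If all links are straight, then $s(v)=s(w)+\rho$. If $B$ consists of two crossed links, then $s(v)+s(w)=2(a+b)+\rho$. With~\eqref{eq:crossed}, this proves (i). A mixed bundle has a non-extreme count at $w$ that makes $s(w)$ odd: count $1$ if it has two links, and count $1$ or $2$ otherwise. Then~\eqref{eq:exchange} applies. For a long bundle it suffices that $r_w\notin\{a,b\}$ for each link. This holds for a single link, where $r_w=0$. For three or more links it can be arranged by Lemma~\ref{lem:star} with $p=0$.
\end{proof}

\section{Local configurations}\label{sec:local}

In this section, $T$ is a reduced skeleton with at least three vertices such that
\begin{equation}\label{eq:parity}
\text{in every weighting of $T$, each phase is taken by an odd number of vertices.}
\end{equation}
We show that $T$ has a good weighting.

\subsection{Selecting a vertex}

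Choose a maximal non-empty set $C$ such that $T[C]$ is connected and some vertex outside $C$ has no neighbor in $C$. Such sets exist, since a single vertex of a largest bipartition class is one. Let $S$ be the set of vertices outside $C$ with a neighbor in $C$. Put $W=V(T)\setminus(C\cup S)$ and $n=|W|$. By maximality, every vertex of $S$ is adjacent to every vertex of $W$. Hence $S$ and $W$ lie in opposite classes, and every vertex of $W$ has neighborhood $S$.

Choose $w\in W$ of minimum degree and, subject to this, incident with a link that is not an edge if possible. The links at $w$ are the \emph{spokes}. Put $d=d_T(w)$ and $t=s(w)$. For $v\in S$, let $B_v$ be the bundle $wv$, and let $R_v$ be the sum at $w$ of the spokes outside $B_v$. The other links at $v$ are its \emph{outer links}. Let $m_v$ be their number and $\rho_v$ their sum at $v$. Unless stated otherwise, weights of spokes are read at $w$, and weights of outer links at their end in $S$. The \emph{pieces} are $C$ and the single vertices of $W\setminus\{w\}$. There are $n$ pieces, and every $v\in S$ has an outer link to each of them.

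Suppose that the spokes have been weighted, and let $\theta$ be the phase opposite to that of $w$. A count on the outer links of $v$ is \emph{correct} if it gives $v$ phase $\theta$, that is, if $\pi(s(v))=\pi(t)$. This prescribes the parity of the count. A correct count is \emph{admissible} if no link of $B_v$ is blocked, after an exchange at $w$ if necessary. We call $v$ \emph{free} if all its correct counts are admissible, and \emph{loose} if it has a non-extreme admissible count.

A piece is \emph{balanced} if an even number of its vertices have phase different from $\theta$. This prescribes the parity of the count on the outer links entering it. By~\eqref{eq:parity}, any one of the parity conditions for the pieces and the vertices of $S$ follows from all the others. If all counts are admissible and all pieces are balanced, then Lemma~\ref{lem:complete} applied to $C$ gives a good weighting.

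\begin{lemma}\label{lem:finish}
Suppose that every vertex of $S$ has an admissible count. Then $T$ has a good weighting in each of the following cases: $n=1$; some vertex is free; $n=2$ and some vertex is loose; $n=3$ and two vertices are loose.
\end{lemma}

\begin{proof}
Give admissible counts to all vertices other than the free or loose ones mentioned. This suffices if $n=1$. A free vertex can use its outer links to balance every piece, and its count is then correct. For a loose vertex, choose one outer link to each piece. Weight its other outer links so that its admissible count is attained with a non-extreme count on the $n$ chosen links. If $n=2$, one of the two placements balances both pieces. If $n=3$, each loose vertex can realize three of the four vectors in $\Z_2^3$ of the appropriate parity. Two three-element subsets of a four-element set meet, so the two vectors can be given the sum that balances all pieces.
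\end{proof}

If $B_v$ is not mixed, or if $t$ is odd, then at most one value of $\rho_v$ blocks a link of $B_v$. For a plain bundle this value is $R_v$. In these cases,
\begin{equation}\label{eq:two}
\text{of any two correct counts that differ by two, at least one is admissible.}
\end{equation}
Call a count on $B_v$ \emph{safe} if it leaves $v$ an admissible outer count whenever $t$ is odd. By~\eqref{eq:two}, every count on $B_v$ is safe if $m_v\ge3$. If $m_v=2$, all counts of one parity are safe, namely those that make the outer counts $0,2$ correct. By~\eqref{eq:exchange}, the non-extreme counts of a mixed bundle are safe.

\begin{lemma}\label{lem:mixedtwo}
If $B_v$ is mixed, has two links and has count $1$, then $v$ has an admissible count, whatever the value of $t$.
\end{lemma}

\begin{proof}
By~\eqref{eq:nonzero}, there is a correct count with $\rho_v\ne0$. After an exchange if necessary, $s(v)\ne t$. If the crossed link has weight $x$ at $w$, then for this link $r_v=\bar x+\rho_v\ne\bar x$. By~\eqref{eq:crossed}, neither link is blocked.
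\end{proof}

\subsection{A single neighbor}

\begin{lemma}\label{lem:one}
If $S=\{v\}$, then $T$ has a good weighting.
\end{lemma}

\begin{proof}
If Lemma~\ref{lem:pendant}(ii) applies to $B_v$, we can make $v$ free. Otherwise every correct count with $\rho_v\ne0$ is admissible, however the spokes are weighted. By~\eqref{eq:nonzero}, we may assume $n\ge2$.

Suppose that some $w'\in W\setminus\{w\}$ has at least two links. Switching a spoke changes $\theta$, so we may assume that $w'$ is balanced by the even counts. Balance all pieces, using count $0$ or $2$ at $w'$. One of the two choices gives $\rho_v\ne0$.

Otherwise, by the choice of $w$, every vertex of $W$ is a leaf attached by an edge. If $n\ge3$, give weight $a$ to one of these edges and $b$ to the rest. Weight the links from $v$ to $C$ so that $\pi(s(v))=\pi(a)$. If $s(v)=a$, change two more leaf edges to $a$. If $n=2$, give the leaf edges weights $a,b$, and weight the links from $v$ to $C$ so that $s(v)\notin\{a,b\}$. This is possible by~\eqref{eq:basic}, because the available values are $2a+b,a+2b$ or there are at least three of them. In both cases the leaf edges are proper, and an odd number of leaves differ in phase from $v$. By~\eqref{eq:parity} and Lemma~\ref{lem:complete}, all of $C$ can be given the phase of $v$.
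\end{proof}

\subsection{A vertex without twins}

From now on $|S|\ge2$. We first treat a configuration in which a neighbor of $w$ takes over the role of the exceptional vertex.

\begin{lemma}\label{lem:move}
Let $n=1$ and $m_v=1$. Suppose that $B_v$ is plain with at least two links or mixed with at least three, and that at least two spokes lie outside $B_v$. Then $T$ has a good weighting.
\end{lemma}

\begin{proof}
Let $e$ be the outer link of $v$, with weight $x$. Consider two counts $j,j+2$ on $B_v$, read at $v$. In the plain case take $j=0$. In the mixed case take $j\in\{0,1\}$ so that $s(v)$ is odd. For all but at most one value of $R_v$, both counts can be realized with no link of $B_v$ blocked. In the plain case the excluded value is $x$. In the mixed case, by~\eqref{eq:exchange}, only an extreme count excludes a value, and at most one of $j,j+2$ is extreme.

We give $w$ the phase opposite to that of $v$. This prescribes the parity of the count on the other spokes, and that parity changes with $x$. Choose $x$ so that it is even, and use count $0$ or $2$ to avoid the excluded value of $R_v$. Since $T-v-w$ is connected, \eqref{eq:parity} and Lemma~\ref{lem:complete} give all its vertices the phase of $w$. Finally, choose between $j$ and $j+2$ so that $e$ is not blocked. This choice affects no phase.
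\end{proof}

Call a spoke \emph{special} if it lies in a long bundle, or if it is an edge that forms a bundle $B_v$ with $m_v=1$. Consider the conditions
\begin{equation}\label{eq:spokes}
r_w\notin\{a,b\}\ \text{ for each special spoke},\qquad R_v\ne a+b\ \text{ for each plain $B_v$ with $m_v=2$}.
\end{equation}
Under these conditions, every vertex whose spokes are special is free. By~\eqref{eq:two}, every vertex with a plain bundle and $m_v\ge2$ has an admissible count. We apply Lemma~\ref{lem:star} to~\eqref{eq:spokes} with one index for each special spoke and one for each other plain bundle.

\begin{lemma}\label{lem:notwins}
If $|S|\ge2$ and $n=1$, then $T$ has a good weighting.
\end{lemma}

\begin{proof}
We need an admissible count at every vertex of $S$. By Lemma~\ref{lem:move} and the fact that $T$ is reduced, we may assume that every plain bundle $B_v$ with $m_v=1$ is a single edge.

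Suppose first that no $B_v$ is mixed. If $d\ge3$, Lemma~\ref{lem:star} with $p=0$ gives~\eqref{eq:spokes}. If $d=2$, the spoke to $v$ can be blocked only if it is bare and $\rho_v\in\{a,b\}$. For a bare spoke we have $m_v\ge2$, since $T$ is reduced. Then~\eqref{eq:basic} and~\eqref{eq:two} give an admissible count. We may therefore assume that $g\ge1$ of the bundles $B_v$ are mixed.

\step{Step 1: restricting the mixed bundles.}
A special spoke satisfies~\eqref{eq:spokes}, whatever its weight, if $t$ is odd and $t\ne a+b$. Give all bundles without special spokes safe counts. Suppose that a mixed bundle has three consecutive safe counts. Varying its count makes $t$ odd. If there is a special spoke, varying it as well gives four consecutive values of $t$, so we can also ensure $t\ne a+b$. This finishes the proof if some mixed $B_v$ satisfies one of
\[
|B_v|\ge4;\qquad |B_v|=3,\ m_v\ge2;\qquad m_v\ge3;\qquad |B_v|=m_v=2\text{ and $2(a+b)$ is even}.
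\]
In the last case the extreme counts on $B_v$ contribute $a+b$ to $s(v)$, so they are safe.

If $|B_v|=3$ and $m_v=1$, we may assume by Lemma~\ref{lem:move} that $d=4$. The counts $1,2$ on $B_v$ are safe, which suffices if the fourth spoke is not special. If it is special, we obtain three consecutive values of $t$, the middle one being $2(a+b)\ne a+b$. One of them is odd and different from $a+b$.

Hence we may assume that every mixed $B_v$ has two links, and that either $m_v=1$, or $m_v=2$ and $2(a+b)$ is odd.

\step{Step 2: giving the mixed bundles count $1$.}
With these counts, Lemma~\ref{lem:mixedtwo} shows that it suffices to satisfy~\eqref{eq:spokes}. We use Lemma~\ref{lem:star} with $p=-g(a+b)$, and let $h$ be the number of indices. There is nothing to do if $h=0$.

Suppose that $h=1$ and the index is a non-special bundle $B_u$. Then~\eqref{eq:spokes} fails only if $g(a+b)=a+b$. In that case choose a weight $x$ with $2x\ne\bar x$, and give weight $x$ to both links of one mixed bundle $B_v$. Now $R_u=2x\ne a+b$, and $t=2x+y$, where the sum $y$ on $B_u$ is still at our disposal.

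If $m_v=1$, the crossed link of $B_v$ has $r_v\in\{2x,a+b\}$ and is not blocked. The straight link excludes only the values $y\in\{a,b\}+\bar x-x$, which do not include $x$. If $m_v=2$, then by~\eqref{eq:crossed} the vertex $v$ has an admissible count unless $t\in\{2x,2(a+b)\}$. This excludes only $y\in\{0,2\bar x\}$, which does not include $\bar x$. In either case at most two values are excluded, and not both weights are, so a suitable $y$ exists.

\step{Step 3: the exceptional cases.}
It remains that $h=1$, the index is special and $g(a+b)\in\{a,b\}$, or that an exception of Lemma~\ref{lem:star} occurs. In all these cases $h\le4$, $d=2g+h$, and $a+b$ equals a $d$-sum of count $\lfloor d/2\rfloor$ or $\lceil d/2\rceil$. Since $a,b,a+b\ne0$, we have $d\ge5$. Interchanging $a$ and $b$ if necessary, assume that the count is $c=\lfloor d/2\rfloor$.

Put $Z=\{a+b\}$ if $a+b\in\langle2\delta\rangle$, and $Z=\{a,b\}$ otherwise. There is an $i\in\{\pm2,\pm3\}$ with $0\le c+i\le d$ and $i\delta\notin Z$. For $d\ge6$, this holds because $\pm2\delta,\pm3\delta$ include at least three distinct elements. For $d=5$ we have $2a+b=0$, and failure for both $i=2$ and $i=3$ would give $a=2\delta$ and $7\delta=0$.

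Reweight the spokes with total count $c+i$, so that $t=a+b+i\delta$. Give all special spokes, and all crossed links of mixed bundles, weight $b$ if $i>0$ and weight $a$ if $i<0$. This is possible because there are at most $g+h\le c+2$ of them. Each of them then has $r_w\notin\{a,b\}$ and is not blocked. By Lemma~\ref{lem:mixedtwo}, a vertex $v$ can now lack an admissible count only in two ways.
\begin{itemize}[nosep]
\item It has degree three and $t\in\{2a+b,a+2b\}$. Then $i\delta\in\{a,b\}$, so $a+b$ is an odd multiple of $\delta$ and $Z=\{a,b\}$.
\item It has a mixed bundle, $m_v=2$ and $t=2(a+b)$. Then $i\delta=a+b$. By Step~1, $t$ is odd, so $i$ is even and $Z=\{a+b\}$.
\end{itemize}
Both contradict $i\delta\notin Z$.
\end{proof}

\subsection{A vertex with twins}

\begin{lemma}\label{lem:twins}
If $|S|\ge2$ and $n\ge2$, then $T$ has a good weighting.
\end{lemma}

\begin{proof}
Here $m_v\ge n\ge2$ for all $v\in S$, so every $B_v$ has a safe count. We use Lemma~\ref{lem:finish} throughout.

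Suppose that some $B_v$ is mixed. Then every vertex of $W$ has degree greater than $|S|$, so $m_u\ge3$ for some $u\in S$. Give the bundles other than $B_v$ safe counts. If we can take $u\ne v$, give $B_v$ count $1$ and use $B_u$ to make $t$ odd. Then $v$ is free by~\eqref{eq:exchange}. Otherwise $n=2$ and $m_v\ge3$. If a non-extreme count on $B_v$ makes $t$ odd, then $v$ is again free. If not, $B_v$ has two links, and its counts $0,2$ give two different odd values of $t$. Both contribute $a+b$ to $s(v)$. One of the outer counts $1,2$ is correct, and it is admissible for at least one of these values of $t$. Thus $v$ can be made loose.

Suppose next that no $B_v$ is mixed, some $B_v$ is long, and $d\ge3$. Then Lemma~\ref{lem:star} with $p=0$ gives~\eqref{eq:spokes}, and $v$ is free.

We may now assume that all $B_v$ are plain or that $d=2$. The only value of $\rho_v$ that can block $B_v$ is $R_v^*$, where $R_v^*=a+b-R_v$ if $B_v$ is a single crossed link, and $R_v^*=R_v$ otherwise. Put
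\[
F_v=\{a+b\},\quad\{2a+b,a+2b\},\quad\{2a+2b\},\quad\emptyset
\qquad\text{for}\quad m_v=2,\ 3,\ 4,\ \ge5,
\]
respectively. If $R_v^*\notin F_v$, then $v$ has an admissible count, and $v$ is loose when $m_v\ge3$. If $|S|=2$, we can arrange this at both vertices. Indeed, the two values $R_v^*$ depend on different bundles, and each ranges over $\{a,b\}$ or over at least three values, so~\eqref{eq:basic} applies.

\step{Case 1: $n=2$ and some $m_v\ge3$.}
It suffices to have $R_v^*\notin F_v$, and $R_u^*\ne a+b$ whenever $m_u=2$. We may assume $|S|\ge3$. Fix all links of $B_v$ but one, and apply Lemma~\ref{lem:star} with one index per bundle and $p=a+b$. Only the index $v$ can be special, so no exception occurs.

\step{Case 2: $n=2$ and every $m_v=2$.}
By the choice of $w$, all bundles at $W$ are single links. We need $R_v^*\ne a+b$ for all $v$, and $R_v^*\notin\{2a,a+b,2b\}$ for some $v$, which is then free. For $d=2$ this is possible by~\eqref{eq:basic}. For $d\ge4$, give the spokes a count in $\{1,2,3\}$ with $t\notin\{2a+b,a+2b\}$. The values $R_v$ are $t-a$ and $t-b$, and both occur. Neither is $a+b$, and they are not both in $\{2a,2b\}$, since they differ by $\delta$.

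For $d=3$ we give the weighting directly. All spokes are edges, and by the choice of $w$ so are all links at the other vertex $w'\in W$. Give the spokes weight $a$ and all outer links weight $b$. Then $t=3a$, $s(v)=a+2b$ on $S$, and $s(w')=3b$. All counts are admissible and both pieces are balanced.

\step{Case 3: $n=3$.}
Every vertex has an admissible count by~\eqref{eq:two}, so we need two loose vertices. We may assume $|S|\ge3$. Choose one spoke in each of three bundles, fix the other spokes, and weight the chosen ones all $a$ or all $b$. For each of the three vertices, the two values of $R_v$ differ by $2\delta$, so at most one lies in $F_v$. Hence one of the two weightings makes two vertices loose.

\step{Case 4: $n\ge4$.}
Choose distinct $u,v\in S$, and choose one outer link from each of them to each piece. Weight the spokes and all other outer links so that the remaining vertices of $S$ have admissible counts, non-extreme if $n\ge5$. Each piece is then balanced either when its two chosen links have equal weights or when they have different weights. Let $q$ be the number of pieces of the second kind.

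It suffices to have three pieces of one kind and one of the other. To see this, balance all other pieces. If the three pieces require equal weights, the counts at $(u,v)$ on the links to the four pieces can be any of
\[
(0,1),\ (2,1),\ (2,3),\ (4,3)\qquad\text{or}\qquad(1,0),\ (1,2),\ (3,2),\ (3,4).
\]
One of these lists gives correct counts at both vertices, and by symmetry we may take the first. If $2$ gives an admissible count at $u$, use $(2,1)$ or $(2,3)$. Otherwise both $0$ and $4$ do by~\eqref{eq:two}, and we use $(0,1)$ or $(4,3)$. In either case, \eqref{eq:two} lets us satisfy $v$ as well. If the three pieces require different weights, replace each second coordinate $j$ by $4-j$.

The parity of $q$ is that of the sum of the correct counts on the chosen links at $u$ and $v$. Switching a spoke of $B_v$ changes the correct parity at $u$ but not at $v$. We may therefore weight the spokes at the outset so that $q\equiv n+1\pmod2$. This supplies the four pieces unless $n\ge5$ is odd and $q=0$.

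In that case, if $S$ has a third vertex, it has two outer links with different weights going to different pieces. Switching both gives $q=2$. If $u$ or $v$ has an unchosen outer link, switching it gives $q=1$. Otherwise $S=\{u,v\}$ and $m_u=m_v=n$, so $d=2$ by the choice of $w$. Balancing the pieces now gives $\rho_u=\rho_v$, and every correct count is attainable. Of two such counts differing by two, one gives a sum outside $\{a,b\}$, which is admissible at both vertices.
\end{proof}

\section{Proof of the characterization}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Odd multi-cacti are obstructions by Lemma~\ref{lem:obstruction}. Let $G$ be any other connected bipartite multigraph, and let $T$ be a reduced skeleton of $G$. By Lemma~\ref{lem:extend}, it suffices to find a good weighting of $T$. If~\eqref{eq:parity} fails, Lemma~\ref{lem:complete} gives all vertices the same phase, and we are done. If it holds and $|V(T)|\ge3$, apply Lemma~\ref{lem:one}, \ref{lem:notwins} or~\ref{lem:twins}.

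It remains that $T$ has two vertices. Its bundle is not plain, since $G$ is not an odd multi-cactus. By Lemma~\ref{lem:pendant}, we may assume that it is long and has two links. Suppose that one of them is a bare path $u\,p_1q_1\cdots p_kq_k\,v$. Then the edges of $G$ other than $up_1$ form a link from $p_1$ to $u$, whose pairs are $q_1p_2,\dots,q_kv$ followed by the pairs of the other link. This link is straight, because the two original links have the same type. So $G$ is an odd multi-cactus, a contradiction. Hence neither link is bare, and every weighting of $T$ is good.
\end{proof}

\subsection{Necessity of the hypotheses}\label{sec:sharp}

The first three examples below are familiar from real weights; see~\cite{Lyngsie,BML} for trees and~\cite{BHLS} for the parity obstruction.

\begin{proof}[Proof of Proposition~\ref{prop:sharp}]
If a weight is zero, take the path with five edges. Properness of the end edges forces the non-zero weight on the second and fourth edges. The middle edge is then not proper.

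If $a+b=0$, take two adjacent vertices with two leaves each. Properness of the leaf edges forces them all to have the weight of the central edge, whose ends then have equal sums.

If $2\delta=0$, take $K_{3,3}$. Only two sums are possible, so one class would have all counts odd and the other all counts even. The number of edges of weight $b$ would be both odd and even.

Finally, let $\delta$ have order three and let $a$ have finite order. Choose $k\ge3$ with $ka=2a$ and $kb=2b$, and join $u,v$ by $k$ internally disjoint paths of length five. By Lemma~\ref{lem:obstruction}, whose proof is valid for any two weights, a proper weighting has $s(u)=s(v)=t\in\{2a,a+b,2b\}$. If a path has end weight $x$, then $t-x\notin\{a,b\}$, since otherwise its second and fourth edges would have equal weights. Hence either $t=2a$ and all end weights are $b$, or $t=2b$ and all are $a$. Both give $2a=2b$, a contradiction.

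In an odd multi-cactus, every vertex has a neighbor of the same degree, and some vertex has at most two neighbors. Thus none of these graphs is an odd multi-cactus.
\end{proof}

\subsection{Algorithmic aspects}

The proof finds a proper weighting, or exhibits the graph as an odd multi-cactus, in polynomially many steps, counting an addition or equality test in $\Gamma$ as one step. Each compression removes two vertices from the skeleton. Since a switch changes two phases, \eqref{eq:parity} can be tested on a single weighting. The set $C$ is grown greedily. Lemma~\ref{lem:star} is solved by trying the $h+1$ values of $j$ for at most three choices of the fixed summands. The other choices in Section~\ref{sec:local} are explicit, and Lemmas~\ref{lem:complete} and~\ref{lem:extend} complete the weighting.

\begin{thebibliography}{10}
\setlength{\itemsep}{0pt}

\bibitem{AC} M.~Anholcer and S.~Cichacz. Group sum chromatic number of graphs. \emph{European J. Combin.}, 55:73--81, 2016.

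\bibitem{BHLS} J.~Bensmail, H.~Hocquard, D.~Lajou, and \'E.~Sopena. On a list variant of the multiplicative 1-2-3 conjecture, 2021. arXiv:2102.08052.

\bibitem{BML} J.~Bensmail, F.~Mc~Inerney, and K.~S. Lyngsie. On $\{a,b\}$-edge-weightings of bipartite graphs with odd $a,b$. \emph{Discuss. Math. Graph Theory}, 42(1):159--185, 2022.

\bibitem{DW} A.~Dudek and D.~Wajc. On the complexity of vertex-coloring edge-weightings. \emph{Discrete Math. Theor. Comput. Sci.}, 13(3):45--50, 2011.

\bibitem{KLT} M.~Karo\'nski, T.~\L uczak, and A.~Thomason. Edge weights and vertex colours. \emph{J. Combin. Theory Ser. B}, 91(1):151--157, 2004.

\bibitem{Keusch} R.~Keusch. A solution to the 1-2-3 conjecture. \emph{J. Combin. Theory Ser. B}, 166:183--202, 2024.

\bibitem{LYZ} H.~Lu, Q.~Yu, and C.-Q. Zhang. Vertex-coloring $2$-edge-weighting of graphs. \emph{European J. Combin.}, 32(1):21--27, 2011.

\bibitem{Lyngsie} K.~S. Lyngsie. On neighbour sum-distinguishing $\{0,1\}$-weightings of bipartite graphs. \emph{Discrete Math. Theor. Comput. Sci.}, 20(1), Article 21, 2018.

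\bibitem{MS} P.~Madarasi and M.~Szeidemann. Proper edge-weightings of bipartite multigraphs, 2026. arXiv:2611.41853.

\bibitem{TWZ} C.~Thomassen, Y.~Wu, and C.-Q. Zhang. The $3$-flow conjecture, factors modulo $k$, and the 1-2-3-conjecture. \emph{J. Combin. Theory Ser. B}, 121:308--325, 2016.

\end{thebibliography}
\end{document}
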